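\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\T}{{\mathbf T}}
\newcommand{\N}{{\mathbf N}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\te}{\tilde\varepsilon}
\DeclareMathOperator{\Av}{Av}

\begin{document}
\title[Sharp wavelet description of growth spaces]{Sharp conditions for the wavelet description of growth spaces of harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{31B25, 42C40, 46B03, 46E15.}
\keywords{Growth spaces of harmonic functions, multiresolution approximation, doubling weights, Banach lattices, Paley inequality}

\begin{abstract}
Let $h_v^\infty$ be the space of harmonic functions in $\R^{n+1}_+$ with $|u(x,t)|\le Kv(t)$. Eikrem, Malinnikova and Mozolyako described this space by partial sums of wavelet series when $v$ is doubling and the wavelets are smooth enough. We drop both assumptions and prove that the description holds if and only if the upper growth index of $v$ is strictly less than the critical $L^1$-smoothness of the scaling function. Otherwise no other majorant for the partial sums describes the space. For $n\ge2$ we also show that $h_v^\infty\sim l^\infty$ only for doubling weights. For every other weight $h_v^\infty$ is not isomorphic to a complemented subspace of a Banach lattice or of $H^\infty$.
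\end{abstract}

\maketitle

\section{Introduction}

\subsection{Growth spaces and earlier results}
A \emph{weight} is a continuous non-increasing function $v:(0,\infty)\to[1,\infty)$ with $v(0+)=\infty$ and $v(t)=1$ for $t\ge1$. It is \emph{doubling} if $v(t)\le Dv(2t)$ for some $D$ and all $t$. We do not assume this unless we say so. The upper growth index of $v$ is
\[
\beta(v)=\inf\Big\{a\ge0:\ \sup_{t>0,\ \lambda\ge1}\frac{v(t/\lambda)}{\lambda^{a}v(t)}<\infty\Big\}\in[0,\infty].
\]
It is finite exactly when $v$ is doubling.

Let $\cH$ be the class of complex-valued harmonic functions in $\R^{n+1}_+$ that are bounded on $\{t\ge t_0\}$ for every $t_0>0$, and write $u_t=u(\cdot,t)$. The growth space $h_v^\infty$ consists of those $u\in\cH$ for which
\[
\|u\|_v=\sup_{t>0}\|u_t\|_\infty/v(t)<\infty.
\]
Its subspace $h_v^0$ is defined by the condition $\|u_t\|_\infty=o(v(t))$, $t\to0$.

In the unit disk such spaces were studied by A.~L.~Shields and D.~L.~Williams \cite{SW}, and they were described by Ces\`aro means in \cite{BST}. For the half-space, K.~S.~Eikrem, E.~Malinnikova and P.~A.~Mozolyako \cite{EMM} obtained a description by partial sums of wavelet series and deduced that $h_v^\infty$ is isomorphic to $l^\infty$. Later papers treat Ces\`aro means and multipliers in the ball \cite{EM} and boundary oscillation in Lipschitz domains \cite{Moz}. The results of \cite{EMM,EM,Moz} assume the doubling condition. On the other hand, the work of W.~Lusky \cite{L} in the disk covers arbitrary radial weights, which suggests asking how far the results of \cite{EMM} extend.

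\subsection{Statement of the main result}
By a \emph{scaling function} we mean a measurable function $\phi$ on $\R^n$ with the following properties:
\begin{itemize}
\item $|\phi(x)|\le C_L(1+|x|)^{-L}$ for every $L$, and $|\int\phi|=1$;
\item the translates $\phi(\cdot-k)$, $k\in\Z^n$, are orthonormal;
\item $\phi$ lies in the closed span in $L^2$ of the functions $\phi(2\,\cdot-k)$, $k\in\Z^n$.
\end{itemize}
This is the setting of \cite[Ch.~2]{Mey} with no smoothness required. We put $(f,g)=\int f\bar g$ and
\[
\phi_{jk}(x)=2^{jn}\phi(2^jx-k),\qquad E_jf=2^{-jn}\sum_{k\in\Z^n}(f,\phi_{jk})\phi_{jk}.
\]
Thus $E_Nf$ is the partial sum of the wavelet series of $f$ over the generations $j<N$. For $u\in\cH$ and $N\ge0$ let
\[
M_N(u)=\sup_{t>0}\|E_Nu_t\|_\infty\in[0,\infty].
\]
Up to a shift of the index by one, this is the quantity used in \cite{EMM}. Theorem~1 of that paper states that $u\in h_v^\infty$ if and only if $M_N(u)\le Kv(2^{-N})$ for some $K$. It assumes that $v$ is doubling and that $\phi$ is $r$-regular with $r>m^*+n$, where $m^*\ge\beta(v)$ is an exponent attached to the weight.

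We measure the smoothness of $\phi$ in $L^1$. With $\hat f(\xi)=\int f(x)e^{-2\pi i\xi\cdot x}dx$, let
\[
d_j(f)=\inf\{\|f-g\|_1:\ g\in L^1,\ \hat g(\xi)=0\text{ for }|\xi|>2^j\},\qquad \eps_j=d_j(\phi),\quad j\in\Z.
\]
The \emph{critical exponent} of $\phi$ is
\[
\sigma(\phi)=\sup\{b\ge0:\ \eps_j=O(2^{-bj}),\ j\to+\infty\}.
\]
Equivalently, it is the supremum of those $b$ for which $\phi$ belongs to the Besov space $B^b_{1,\infty}$.

\begin{theorem}\label{th:main}
Let $n\ge1$, let $v$ be any weight and let $\phi$ be any scaling function. The following are equivalent.
\begin{enumerate}
\item[(i)] $\beta(v)<\sigma(\phi)$.
\item[(ii)] A function $u\in\cH$ belongs to $h_v^\infty$ if and only if $\sup_N M_N(u)/v(2^{-N})<\infty$.
\item[(iii)] If $u\in h_v^\infty$, $\tilde u\in\cH$ and $M_N(\tilde u)\le M_N(u)$ for all $N$, then $\tilde u\in h_v^\infty$.
\end{enumerate}
When these conditions hold, the supremum in {\rm(ii)} is an equivalent norm on $h_v^\infty$, and $u\in h_v^0$ if and only if $M_N(u)/v(2^{-N})\to0$.
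\end{theorem}

Condition (iii) holds whenever $h_v^\infty$ is described by some restriction on the size of the numbers $M_N(u)$. So if (i) fails, in particular if $v$ is not doubling, nothing is gained by replacing $v(2^{-N})$ with another sequence.

An $r$-regular scaling function has $\sigma(\phi)\ge r$, so the loss of $n$ derivatives in \cite{EMM} disappears. We shall see that $\sigma(\phi)>0$ always. Hence logarithmic weights are covered by every scaling function. For tensor products of orthonormal splines of degree $d$ one has $\sigma(\phi)=d+1$. The case $d=0$ is the Haar system: the estimate
\[
\Big|\frac1{|Q|}\int_Qu(x,t)\,dx\Big|\le Kv(2^{-N})\quad\text{for all $t>0$ and dyadic $Q$ of side $2^{-N}\le1$}
\]
characterizes $h_v^\infty$ if and only if $\beta(v)<1$. For Meyer's scaling function $\sigma(\phi)=\infty$, and (ii) holds precisely for the doubling weights.

For power weights $h_v^\infty$ is a Besov space of negative order. There the sufficiency of (i) belongs to the classical circle of Jackson and Bernstein inequalities, see \cite[Ch.~3]{C}, and \cite{A} for generalized smoothness. Restrictions on the order have also been studied for particular systems, for instance for the Haar system in \cite{T}. Our proof of sufficiency follows these lines and uses the Main lemma of \cite{EMM}. Most of the work lies in the necessity, for arbitrary $v$ and $\phi$ and including the endpoint $\beta(v)=\sigma(\phi)$.

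\subsection{Other expansions and isomorphism classes}
Theorem~\ref{th:main} leaves open the possibility that a different expansion, such as wavelet packets adapted to $v$, describes $h_v^\infty$ for non-doubling weights. In the disk, decompositions into blocks adapted to the weight do work. Lusky \cite{L} used them to show that every growth space of holomorphic functions with a radial weight is isomorphic to $l^\infty$ or to the Hardy space $H^\infty$ of the disk. He also showed that both classes occur for harmonic functions, and that $l^\infty$ occurs for weights as fast as $\exp(1/(1-r))$. Higher dimensions turn out to be different.

\begin{theorem}\label{th:iso}
Let $n\ge2$ and let $v$ be any weight. The following are equivalent.
\begin{enumerate}
\item[(a)] $v$ is doubling.
\item[(b)] $h_v^\infty$ is isomorphic to $l^\infty$.
\item[(c)] There is a bounded projection from $\{f: f/v\in L^\infty(\R^{n+1}_+)\}$ onto $h_v^\infty$.
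\item[(d)] $h_v^\infty$ is isomorphic to a complemented subspace of a Banach lattice.
\item[(e)] $h_v^\infty$ is isomorphic to a complemented subspace of $H^\infty$.
\end{enumerate}
\end{theorem}

The implication (a)$\Rightarrow$(b) is \cite[Corollary 4]{EMM}, and our contribution is the converse. Suppose that $h_v^\infty$ is described by the moduli of the coefficients in some expansion, in the sense that there are bounded analysis and synthesis maps to and from a solid Banach sequence space whose composition is the identity. Then (d) holds. So for $n\ge2$ and non-doubling $v$ no basis or frame gives such a description.

The proof of Theorem~\ref{th:iso} rests on a Paley inequality for lattice points on a circle, which is due to V.~A.~Yudin \cite{Y} and J.~J.~F.~Fournier \cite{F2}. We combine it with arguments from the theory of absolutely summing operators \cite{GL,KP,Pe,Pi}.

Section~\ref{s:pre} contains lemmas on weights and on scaling functions. Theorem~\ref{th:main} is proved in Section~\ref{s:main} and Theorem~\ref{th:iso} in Section~\ref{s:iso}. We end with some questions.

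\section{Preliminaries}\label{s:pre}

We write $v_N=v(2^{-N})$ and $e_\xi(x)=e^{2\pi i\xi\cdot x}$. Positive constants $c,C$ may depend on $n$, $v$, $\phi$ and on exponents that have been fixed.

\subsection{Two lemmas on weights}
For $\lambda\ge0$ put
\[
\omega(\lambda)=\min_{t>0}v(t)e^{2\pi\lambda t},
\]
and let $t_\lambda$ be a point where the minimum is attained. The harmonic function $\omega(|\xi|)e^{-2\pi|\xi|t}e_\xi(x)$ has norm one in $h_v^\infty$. By the definition,
\begin{equation}\label{eq:tan}
\omega(r)\le\omega(\lambda)e^{2\pi(r-\lambda)t_\lambda},\qquad r,\lambda\ge0.
\end{equation}
Since $e^{2\pi\lambda t_\lambda}\le v(s)e^{2\pi\lambda s}$ for every $s>0$, we have $t_\lambda\to0$ as $\lambda\to\infty$.

\begin{lemma}\label{l:w}
Suppose that $v$ is not doubling.
\begin{enumerate}
\item[(a)] For every $\kappa>1$ the sequence $\omega(\kappa2^j)/\omega(2^j)$, $j\ge0$, is unbounded.
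\item[(b)] For all $\theta,\delta\in(0,1)$ there are $R,t>0$ such that
\[
\omega(R)e^{-2\pi Rt}=v(t)\qquad\text{and}\qquad\omega(r)e^{-2\pi rt}\le\delta v(t)\quad\text{for }0\le r\le\theta R.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We first check that $\lambda t_\lambda$ is unbounded along each sequence $\lambda=\kappa2^j$, $j\ge0$, with $\kappa>0$. Suppose that it is bounded by some $B\ge\kappa$. Given $s\in(0,1]$, choose $\lambda$ in the sequence with $2B/s\le\lambda<4B/s$. Then $t_\lambda\le s/2$, so
\[
v(s/2)\le v(t_\lambda)\le\omega(\lambda)\le e^{8\pi B}v(s),
\]
and $v$ is doubling. This is a contradiction. Now (a) follows from \eqref{eq:tan} with $r=2^j$ and $\lambda=\kappa2^j$.

Suppose that (b) fails for some $\theta,\delta$, and let $\theta'=(1+\theta)/2$. Take any $R>0$ and put $t=t_R$, $t'=t_{\theta'R}$. There is $r\le\theta R$ with $\omega(r)e^{-2\pi rt}>\delta v(t)$. Applying \eqref{eq:tan} to the pairs $(r,\theta'R)$ and $(\theta'R,R)$ gives
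\[
\omega(r)e^{-2\pi rt}\le v(t)e^{-2\pi(\theta'R-r)(t'-t)}.
\]
As $\theta'R-r\ge(1-\theta)R/2$, we get $t_{\theta'R}-t_R\le B/R$ with $B$ independent of $R$. We sum this over $R=\lambda/(\theta')^j$, $j\ge1$, and use $t_R\to0$. It follows that $\lambda t_\lambda$ is bounded, which is impossible.
\end{proof}

The next lemma is a standard self-improvement of a Dini condition.

\begin{lemma}\label{l:dini}
If $\tau>0$ and $\sum_{j\ge0}2^{-\tau j}(v_{N+j+1}-v_{N+j})\le Cv_N$ for all $N\ge0$, then $\beta(v)<\tau$.
\end{lemma}

\begin{proof}
Writing $v_{N+j}$ as $v_N$ plus increments and changing the order of summation, we get $\sum_{j\ge0}2^{-\tau j}v_{N+j}\le Bv_N$ for some $B>1$. The sums $T_N=\sum_{k\ge N}2^{-\tau k}v_k$ therefore satisfy $T_N\le B2^{-\tau N}v_N=B(T_N-T_{N+1})$. Hence $T_{N+j}\le(1-1/B)^jT_N$, and $v_{N+j}\le B\,2^{\tau j}(1-1/B)^jv_N$.
\end{proof}

\subsection{Functions with bounded spectrum}
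Let $P_s$ be the Poisson kernel, $\hat P_s(\xi)=e^{-2\pi s|\xi|}$. For $u\in\cH$ we have $u_{t+s}=P_s*u_t$, so $\|u_t\|_\infty$ is non-increasing. Also $\|\partial^\alpha P_s\|_1\le C_\alpha s^{-|\alpha|}$.

Each $d_j$ is a translation invariant seminorm on $L^1$, with $d_j(f)\le\|f\|_1$ and $d_j(f)\to0$ as $j\to+\infty$. Moreover
\begin{equation}\label{eq:low}
d_j(f)\ge|\hat f(\xi)|\qquad\text{for }|\xi|>2^j.
\end{equation}
We use two classical inequalities. Jackson's inequality is $d_j(f)\le C2^{-jm}\sum_{|\alpha|=m}\|\partial^\alpha f\|_1$. Bernstein's inequality is $\|\partial^\alpha g\|_1\le C2^{j|\alpha|}\|g\|_1$ for $g$ with spectrum in $\{|\xi|\le2^j\}$.

The following is Lemma~3 of \cite{EMM}, which is based on an idea of J.~Bourgain \cite{B}. We recall its short proof.

\begin{lemma}\label{l:B}
If $u\in\cH$ and $g\in L^1$ has spectrum in $\{|\xi|\le1/\delta\}$, then $|(u_t,g)|\le C\|g\|_1\|u_\delta\|_\infty$ for all $t>0$.
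\end{lemma}

\begin{proof}
Take a Schwartz function whose Fourier transform is $2\cosh2\pi|\xi|$ on the unit ball, and subtract $P_1$. This gives $\Sigma\in L^1$ with $\hat\Sigma(\xi)=e^{2\pi|\xi|}$ for $|\xi|\le1$. Then $g=P_\delta*h$ with $h=g*\delta^{-n}\Sigma(\cdot/\delta)$, and $(u_t,g)=(u_{t+\delta},h)$.
\end{proof}

\subsection{Multiresolution approximations without smoothness}
The kernel of $E_0$ is $O((1+|x-y|)^{-L})$ for every $L$. Thus the operators $E_j$ are uniformly bounded on $L^1$ and on $L^\infty$. On both spaces they satisfy $E_iE_j=E_{\min(i,j)}$. In particular, for some $C_0\ge1$,
\begin{equation}\label{eq:mon}
\|E_j\|_{L^\infty\to L^\infty}\le C_0,\qquad M_N(u)\le C_0M_{N'}(u)\quad\text{for }N\le N'.
\end{equation}
Since $(f,\phi_{jk})=(E_jf,\phi_{jk})$ and $\sum_k|\phi(x-k)|\le C$, we have
\begin{equation}\label{eq:coef}
c\sup_k|(f,\phi_{jk})|\le\|E_jf\|_\infty\le C\sup_k|(f,\phi_{jk})|.
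\end{equation}
Since $d_i(\phi_{jk})=\eps_{i-j}$ and $2^{-jn}\sum_k|(f,\phi_{jk})|\le C\|f\|_1$, we also have
\begin{equation}\label{eq:bern}
d_i(E_jf)\le C\eps_{i-j}\|f\|_1.
\end{equation}
We put $D_j=E_{j+1}-E_j$, so that $D_j=E_{j+1}D_j$.

The function $Z(x,\xi)=\sum_k\phi(x-k)e_{-\xi}(x-k)$ is $\Z^n$-periodic in $x$, and all its derivatives in $\xi$ are bounded. Its Fourier coefficients in $x$ are $\hat\phi(\xi+k)$. By orthonormality,
\begin{equation}\label{eq:zak}
\sum_k|\hat\phi(\xi+k)|^2=\int_{[0,1]^n}|Z(x,\xi)|^2dx=1\qquad\text{for all }\xi.
\end{equation}
So $|\hat\phi|\le1$, and $\hat\phi(k)=0$ for $k\in\Z^n\setminus\{0\}$. Taking $\xi=(1/2,0,\dots,0)$ in \eqref{eq:zak} and using the continuity of $\hat\phi$, we find a point $\eta$ with
\begin{equation}\label{eq:eta}
|\eta|>1/2,\qquad\hat\phi(\eta)\ne0.
\end{equation}

Let $m(\phi)\in\{1,2,\dots,\infty\}$ be the largest $m$ such that $\partial^\alpha\hat\phi(k)=0$ for all $|\alpha|<m$ and all $k\in\Z^n\setminus\{0\}$. The next lemma is classical, see \cite{SF} and \cite[Ch.~2]{Mey}. We include a proof because $\phi$ need not be continuous or compactly supported.

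\begin{lemma}\label{l:SF}
\begin{enumerate}
\item[(a)] If $m$ is an integer, $1\le m\le m(\phi)$, and $f$ is smooth with integrable derivatives, then
\[
\|f-E_jf\|_1\le C2^{-jm}\sum_{|\alpha|=m}\|\partial^\alpha f\|_1.
\]
\item[(b)] If $m=m(\phi)<\infty$, then $\eps_j\ge c2^{-jm}$ for $j\ge0$. In particular $\sigma(\phi)\le m(\phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $|\alpha|<m$, all Fourier coefficients of $\partial_\xi^\alpha(Z(\cdot,\xi)-\hat\phi(\xi))|_{\xi=0}$ vanish. Hence $Z(x,\xi)=\hat\phi(\xi)+O(|\xi|^m)$ uniformly for almost all $x$, and \eqref{eq:zak} gives $|\hat\phi(\xi)|^2=1+O(|\xi|^m)$. Therefore
\[
E_0e_\xi(x)=\overline{\hat\phi(\xi)}\,Z(x,\xi)e_\xi(x)=(1+O(|\xi|^m))e_\xi(x).
\]
Differentiating at $\xi=0$, we see that $E_0$ reproduces polynomials of degree less than $m$. Subtracting from $f$ its Taylor polynomial at $x$, we obtain
\[
|E_0f(x)-f(x)|\le C\sum_{|\alpha|=m}\int_{\R^n}\int_0^1\frac{|\partial^\alpha f(x+sh)|}{(1+|h|)^{n+1}}\,ds\,dh
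\]
almost everywhere. It remains to integrate in $x$ and rescale.

(b) For some $k\in\Z^n\setminus\{0\}$ we have $\hat\phi(k+\zeta)=H(\zeta)+O(|\zeta|^{m+1})$, where $H\ne0$ is a homogeneous polynomial of degree $m$. Fix $\xi$ with $|\xi|<1$ and $H(\xi)\hat\phi(\xi)\ne0$. The identity $\phi=E_j\phi$ means that $\hat\phi(2^j\zeta)=\Theta_j(\zeta)\hat\phi(\zeta)$ with a continuous $\Z^n$-periodic function $\Theta_j$. As $|\hat\phi|\le1$, we have $|\Theta_j(2^{-j}\xi)|\ge|\hat\phi(\xi)|$. Thus for large $j$, by \eqref{eq:low},
\[
\eps_{j-1}\ge|\hat\phi(2^jk+\xi)|\ge|\hat\phi(\xi)|\,|\hat\phi(k+2^{-j}\xi)|\ge c2^{-jm}.
\]
The remaining values of $j$ are covered because $\eps_j$ is non-increasing.
\end{proof}

\subsection{A lower bound at the critical exponent}
The endpoint in Theorem~\ref{th:main} requires a lower bound for $\eps_j$ with no loss in the exponent. We obtain it, for a regularized sequence, from submultiplicativity. This is in the spirit of the spectral radius approach to the regularity of refinable functions, see \cite{V}.

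\begin{lemma}\label{l:sub}
Let $0<\mu<m(\phi)$ and $\te_j=\sup_{q\ge0}2^{-\mu q}\eps_{j-q}$, where $q$ runs over the integers. Then there is a finite $\tau$ with $0<\tau\le\sigma(\phi)$ such that $\te_j\ge c2^{-\tau j}$ for all $j\ge0$. In particular $\sigma(\phi)>0$.
\end{lemma}

\begin{proof}
By definition $\eps_{j-q}\le\te_{j-q}\le2^{\mu q}\te_j$ for $q\ge0$. The sequence $\eps_j$ is bounded and tends to zero, so $\te_j\to0$. By \eqref{eq:low} and \eqref{eq:eta}, $\eps_{-1}>0$, so $\te_j\ge c2^{-\mu j}$ for $j\ge0$. We claim that
\begin{equation}\label{eq:sub}
\eps_{i+j}\le C\te_i\te_j,\qquad i,j\ge0.
\end{equation}

Fix an integer $m$ with $\mu<m\le m(\phi)$. For $l\ge0$ choose $G_l$ with spectrum in $\{|\xi|\le2^l\}$ and $\|\phi-G_l\|_1\le2\eps_l$. Put $g_0=G_0$ and $g_l=G_l-G_{l-1}$. Then $\|g_l\|_1\le C\eps_{l-1}$. Lemma~\ref{l:SF}(a) and Bernstein's inequality show that $E_pg_l\to g_l$ in $L^1$ and that $\|D_pg_l\|_1\le C2^{-m(p-l)}\eps_{l-1}$. Consequently
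\[
\phi=E_j\phi=E_j(\phi-G_j)+G_j-\sum_{l=0}^j\sum_{p\ge j}D_pg_l.
\]
We apply the seminorm $d_{i+j}$. It vanishes on $G_j$, and by \eqref{eq:bern} the first term contributes at most $C\eps_i\eps_j$. For $l\le j\le p$, \eqref{eq:bern} gives
\[
d_{i+j}(D_pg_l)\le C\eps_{i-(p-j+1)}\,2^{-m(p-l)}\,\eps_{j-(j-l+1)}\le C2^{-(m-\mu)(p-l)}\te_i\te_j.
\]
Summing over $l$ and $p$ proves \eqref{eq:sub}.

For $0\le q\le i$, \eqref{eq:sub} gives $2^{-\mu q}\eps_{i+j-q}\le C2^{-\mu q}\te_{i-q}\te_j\le C\te_i\te_j$. For $q>i$ we have $2^{-\mu q}\eps_{i+j-q}\le2^{-\mu i}\te_j\le C\te_i\te_j$. Hence $\te_{i+j}\le C_1\te_i\te_j$, that is, the sequence $a_j=C_1\te_j$ is submultiplicative. By Fekete's lemma,
\[
\lim_j a_j^{1/j}=\inf_{j\ge1}a_j^{1/j}=2^{-\tau}
\]
for some $\tau\le\mu$, and $\tau>0$ because $a_j\to0$. The infimum gives the lower bound for $\te_j$. The limit, together with $\eps_j\le\te_j$, gives $\tau\le\sigma(\phi)$.
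\end{proof}

\section{Multiresolution description of growth spaces}\label{s:main}

\subsection{Direct and converse estimates}
The following inequalities do not involve the weight.

\begin{proposition}\label{p:two}
Let $0<b<\sigma(\phi)$. For all $u\in\cH$ and $N\ge0$,
\[
M_N(u)\le C\sum_{j\ge0}2^{-bj}\|u_{2^{-N-j}}\|_\infty,\qquad
\|u_{2^{-N}}\|_\infty\le C\sum_{j\ge0}2^{-bj}M_{N+j}(u).
\]
\end{proposition}

\begin{proof}
As in the last proof, $\phi=\sum_{j\ge0}g_j$, where $g_j$ has spectrum in $\{|\xi|\le2^j\}$ and $\|g_j\|_1\le C2^{-bj}$. After a dilation and a translation, $\phi_{Nk}$ is a sum of functions with the same norms and with spectra in $\{|\xi|\le2^{N+j}\}$. Lemma~\ref{l:B} and \eqref{eq:coef} give the first inequality.

For the second, Lemma~\ref{l:SF}(b) allows us to choose an integer $m$ with $b\le m\le m(\phi)$. Fix $x$ and let $f=P_{2^{-N}}(x-\cdot)$. By Lemma~\ref{l:SF}(a), $f=E_Nf+\sum_{j\ge N}D_jf$ in $L^1$ and $\|D_jf\|_1\le C2^{-m(j-N)}$. Therefore
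\[
u(x,t+2^{-N})=(u_t,f)=(E_Nu_t,f)+\sum_{j\ge N}(E_{j+1}u_t,D_jf).
\]
We estimate each term by H\"older's inequality and let $t\to0$.
\end{proof}

Assume now (i) of Theorem~\ref{th:main}, and choose $\beta(v)<a<b<\sigma(\phi)$. Then $v_{N+j}\le C2^{aj}v_N$. Put $x_N=\|u_{2^{-N}}\|_\infty/v_N$ and $y_N=M_N(u)/v_N$. By Proposition~\ref{p:two},
\[
y_N\le C\sum_{j\ge0}2^{-(b-a)j}x_{N+j},\qquad x_N\le C\sum_{j\ge0}2^{-(b-a)j}y_{N+j}.
\]
So the two sequences have comparable suprema, and one tends to zero if and only if the other does. Since $v$ is doubling and $\|u_t\|_\infty$ is monotone, $\sup x_N$ is comparable to $\|u\|_v$, and $x_N\to0$ exactly when $u\in h_v^0$. This proves (ii) and the last assertion of the theorem.

The implication (ii)$\Rightarrow$(iii) is obvious. In the rest of this section we assume (iii) and prove (i).

\subsection{Necessity of the doubling condition}
We first show that for every $u\in h_v^\infty$
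\begin{equation}\label{eq:om}
\sup_{j\ge0}M_{j+1}(u)/\omega(2^j)<\infty.
\end{equation}
Suppose not. By \eqref{eq:mon}, if one of the numbers $M_N(u)$ is infinite then so are all later ones. So in any case there are $j_1<j_2<\dots$ with $M_{j_l+1}(u)\ge4^l\omega(2^{j_l})$. Let
\[
\tilde u(x,t)=C_0^{-2}\sum_{l\ge1}2^l\omega(2^{j_l})\exp\big(2\pi2^{j_l}(ix_1-t)\big).
\]
Since $\omega(\lambda)\le v(t_0/2)e^{\pi\lambda t_0}$, the series converges uniformly for $t\ge t_0>0$, and $\tilde u\in\cH$. The transform $\hat\phi$ vanishes at the nonzero integer points, so $E_N$ annihilates $\exp(2\pi i2^jx_1)$ when $j\ge N$. Using \eqref{eq:mon} twice, we get
\[
M_N(\tilde u)\le C_0^{-1}\sum_{l:\,j_l<N}2^l\omega(2^{j_l})\le C_0^{-1}\sum_{l:\,j_l<N}2^{-l}M_{j_l+1}(u)\le M_N(u).
\]
By (iii), $\tilde u\in h_v^\infty$. The Fourier coefficients of the periodic function $\tilde u_t$ are then bounded by $\|\tilde u\|_vv(t)$. Taking $t=t_\lambda$ with $\lambda=2^{j_l}$, we obtain $C_0^{-2}2^l\le\|\tilde u\|_v$ for all $l$. This contradiction proves \eqref{eq:om}.

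We apply the uniform boundedness principle to the operators $u\mapsto E_{j+1}u_t/\omega(2^j)$ from $h_v^\infty$ to $L^\infty$. It gives
\begin{equation}\label{eq:ubp}
M_{j+1}(u)\le C\omega(2^j)\|u\|_v,\qquad u\in h_v^\infty,\ j\ge0.
\end{equation}
Take $u=\omega(|\xi|)e^{-2\pi|\xi|t}e_\xi(x)$ with $\xi=2^{j+1}\eta$, where $\eta$ is as in \eqref{eq:eta}. Then $\|u\|_v=1$, and $M_{j+1}(u)\ge c\,\omega(|\xi|)|\hat\phi(\eta)|$ by \eqref{eq:coef}. Thus $\omega(\kappa2^j)\le C\omega(2^j)$ with $\kappa=2|\eta|>1$. By Lemma~\ref{l:w}(a), $v$ is doubling.

Finally, $\omega(2^N)\le e^{2\pi}v_N$. So \eqref{eq:mon}, \eqref{eq:coef} and \eqref{eq:ubp} imply
\begin{equation}\label{eq:fun}
|(u_t,\phi_{N0})|\le Cv_N\|u\|_v,\qquad u\in h_v^\infty,\ t>0,\ N\ge0.
\end{equation}

\subsection{Necessity of the inequality between the indices}
We deduce from \eqref{eq:fun} that
\begin{equation}\label{eq:A}
\sum_{k\ge0}(v_{k+1}-v_k)\eps_{k-N}\le Cv_N,\qquad N\ge0.
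\end{equation}
Fix $N$. By the Hahn--Banach theorem, for each $k\ge0$ there is $f_k\in L^\infty$ such that
\[
|(f_k,g)|\le d_k(g)\quad\text{for all }g\in L^1,\qquad(f_k,\phi_{N0})=d_k(\phi_{N0})=\eps_{k-N}.
\]
Since $v$ is doubling, we may fix an integer $L>\beta(v)$. By Jackson's inequality,
\[
\|P_t*f_k\|_\infty\le d_k(P_t)\le C\min\big(1,(2^kt)^{-L}\big).
\]
Consider $u_t=\sum_{k=0}^K(v_{k+1}-v_k)P_t*f_k$. If $i\ge0$ and $2^{-i-1}<t\le2^{-i}$, then
\[
\|u_t\|_\infty\le Cv_i+C\sum_{k\ge i}2^{-L(k-i)}v_{k+1}\le Cv_i\le Cv(t).
\]
The range $t>1$ follows by monotonicity. So $\|u\|_v\le C$ uniformly in $K$ and $N$. We insert $u$ in \eqref{eq:fun}, let $t\to0$ and then let $K\to\infty$. This gives \eqref{eq:A}.

Next, $\beta(v)<m(\phi)$. If $m(\phi)=\infty$, this holds because $v$ is doubling. Otherwise it follows from \eqref{eq:A}, Lemma~\ref{l:SF}(b) and Lemma~\ref{l:dini}. Choose $\mu$ with $\beta(v)<\mu<m(\phi)$, and let $\te_j$ and $\tau$ be as in Lemma~\ref{l:sub}. Using \eqref{eq:A} with $N+q$ in place of $N$, we get
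\begin{multline*}
c\sum_{j\ge0}2^{-\tau j}(v_{N+j+1}-v_{N+j})\le\sum_{k\ge N}(v_{k+1}-v_k)\te_{k-N}\\
\le\sum_{q\ge0}2^{-\mu q}\sum_{k\ge0}(v_{k+1}-v_k)\eps_{k-N-q}\le C\sum_{q\ge0}2^{-\mu q}v_{N+q}\le Cv_N.
\end{multline*}
By Lemma~\ref{l:dini}, $\beta(v)<\tau\le\sigma(\phi)$. Theorem~\ref{th:main} is proved.

\section{Isomorphism classes in higher dimensions}\label{s:iso}

\subsection{Lattice points on a circle}
Let $\nu\ge1$ be an integer and let $\rho^2=(5\cdot13\cdot17)^\nu$. The constants in this section do not depend on $\nu$. By Jacobi's formula for sums of two squares, the circle $|\xi|=\rho$ contains $4(\nu+1)^3$ points of $\Z^2$. Let
\[
\gamma_1,\dots,\gamma_K,\qquad K=(\nu+1)^3,
\]
be those with arguments $0\le\vartheta_1<\dots<\vartheta_K<\pi/2$.

Let $\cP$ be the space of trigonometric polynomials on $\T^2=\R^2/\Z^2$ with spectrum in $\{\rho\le|\xi|\le2\rho\}$, equipped with the supremum norm. Let $\cP_0\subset\cP$ be the span of $e_{\gamma_1},\dots,e_{\gamma_K}$. We write $\Av_y$ for the average over $y$ in the grid $\Gamma=(\ell^{-1}\Z/\Z)^2$, where $\ell=\lceil10\rho\rceil$. We put $q=\log|\Gamma|$, so that $2\le q\le C\nu$.

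Every point of $\T^2$ is within $1/(14\rho)$ of $\Gamma$, and the directional derivatives of $f\in\cP_0$ are bounded by $2\pi\rho\|f\|_\infty$. Hence
\begin{equation}\label{eq:grid}
\|f\|_\infty\le2\max_\Gamma|f|\le2e\,(\Av_y|f(y)|^q)^{1/q},\qquad f\in\cP_0.
\end{equation}

The next inequality is a form of the companion to Yudin's theorem proved in \cite{F2}. We derive it from the variant of the Rudin--Shapiro construction used in \cite{F1}.

\begin{lemma}\label{l:paley}
For every $f\in\cP$ we have $\big(\sum_{j}|\hat f(\gamma_j)|^2\big)^{1/2}\le\sqrt e\,\Av_y|f(y)|$.
\end{lemma}

\begin{proof}
Let $\sum|a_j|^2\le1$. Define $G_0=0$, $H_0=1$ and
\[
G_j=G_{j-1}+a_je_{\gamma_j}H_{j-1},\qquad H_j=H_{j-1}-\overline{a_je_{\gamma_j}}\,G_{j-1}.
\]
Then $|G_j|^2+|H_j|^2=(1+|a_j|^2)(|G_{j-1}|^2+|H_{j-1}|^2)$, so $|G_K|\le\sqrt e$. By induction, $G_K$ equals $\sum a_je_{\gamma_j}$ plus terms whose frequencies are alternating sums
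\[
z=\gamma_{j_1}-\gamma_{j_2}+\dots+\gamma_{j_{2p+1}},\qquad j_1<\dots<j_{2p+1},
\]
with $p\ge1$.

We claim that these sums lie in the open disk $|\xi|<\rho$. Let $z$ be such a sum with $p\ge0$, let $j_{2p+1}<r<s$, and put $w=\gamma_s-\gamma_r$. The numbers
\[
\gamma_j\cdot w=\rho|w|\sin\big(\vartheta_j-(\vartheta_r+\vartheta_s)/2\big)
\]
increase strictly with $j$. Therefore $z\cdot w\le\gamma_{j_{2p+1}}\cdot w<\gamma_r\cdot w=-|w|^2/2$, which means that $|z+w|<|z|$. The claim follows by induction on $p$.

The spectrum of $f\overline{G_K}$ lies in $\{|\xi|\le3\rho\}$, so its average over $\Gamma$ equals its integral. By the claim, this integral is $\sum\hat f(\gamma_j)\bar a_j$. It remains to take the supremum over $(a_j)$.
\end{proof}

\subsection{Transference to the growth space}
A non-doubling weight separates a suitable circle of frequencies from the frequencies inside it. This gives the following factorization.

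\begin{proposition}\label{p:tr}
Let $n\ge2$ and suppose that $v$ is not doubling. For every $\nu$ there are linear operators $J:\cP_0\to h_v^\infty$ and $W:h_v^\infty\to\cP$ such that $\|J\|=1$, $\|W\|\le C$, and $WJf=f$ for all $f\in\cP_0$.
\end{proposition}

\begin{proof}
Take $R$ and $t$ from Lemma~\ref{l:w}(b) with $\theta=(1-\rho^{-2})^{1/2}$ and $\delta=(9\rho^2)^{-1}$. Put $\kappa=R/\rho$ and $x'=(x_1,x_2)$. The formula
\[
Jf(x,s)=\omega(R)e^{-2\pi Rs}f(\kappa x')
\]
defines a harmonic function, because all frequencies of $f(\kappa x')$ have length $R$. By the definition of $\omega$, $\|Jf\|_v=\|f\|_\infty$.

For $F\in L^\infty(\R^n)$ let $\mathfrak m(F)$ be the limit of the averages of $F$ over $[-L,L]^n$, $L\in\N$, along a fixed free ultrafilter. Then $\mathfrak m(h*F)=\hat h(0)\mathfrak m(F)$ for $h\in L^1$. For $\xi\in\Z^2$ and $u\in h_v^\infty$ put
\[
c_\xi(u,s)=\mathfrak m_x\big(u(x,s)e_{-\xi}(\kappa x')\big).
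\]
Since $u_{s+s'}=P_{s'}*u_s$, the product $c_\xi(u,s)e^{2\pi\kappa|\xi|s}$ does not depend on $s$. As $|c_\xi(u,s)|\le v(s)\|u\|_v$ for all $s$, we obtain
\[
|c_\xi(u,t)|\le\omega(\kappa|\xi|)e^{-2\pi\kappa|\xi|t}\|u\|_v.
\]
If $|\xi|<\rho$, then $|\xi|^2\le\rho^2-1$, that is, $\kappa|\xi|\le\theta R$. There are at most $9\rho^2$ such points $\xi$, so
\begin{equation}\label{eq:in}
\sum_{|\xi|<\rho}|c_\xi(u,t)|\le v(t)\|u\|_v.
\end{equation}

Fix a smooth function $\chi$ on $\R^2$ that equals $1$ for $|\xi|\le1$ and vanishes for $|\xi|\ge2$. Define
\[
Wu=\frac1{v(t)}\sum_{\xi\in\Z^2,\ |\xi|\ge\rho}\chi(\xi/\rho)c_\xi(u,t)e_\xi\in\cP.
\]
The same expression summed over all $\xi\in\Z^2$ takes at $y$ the value
\[
v(t)^{-1}\mathfrak m_x\big(u(x,t)\Phi(y-\kappa x')\big),\qquad\Phi=\sum_\xi\chi(\xi/\rho)e_\xi.
\]
This is at most $\|\Phi\|_{L^1(\T^2)}\|u\|_v$ in absolute value, and $\|\Phi\|_{L^1(\T^2)}\le\|\hat\chi\|_1$ by Poisson summation. Together with \eqref{eq:in} this gives $\|W\|\le\|\hat\chi\|_1+1$. Finally, $WJf=f$ because $\omega(R)e^{-2\pi Rt}=v(t)$.
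\end{proof}

\subsection{Proof of Theorem \ref{th:iso}}
As noted above, (a)$\Rightarrow$(b) is proved in \cite{EMM}. The space $l^\infty$ is complemented in every Banach space that contains it, and it embeds in $H^\infty$. So (b) implies (c) and (e). Clearly (c) implies (d).

Suppose now that $v$ is not doubling and that $h_v^\infty$ is isomorphic to a complemented subspace of $X$, where $X$ is a complex Banach lattice or $H^\infty$. By Proposition~\ref{p:tr}, for every $\nu$ there are operators
\[
J:\cP_0\to X,\qquad W:X\to\cP,\qquad\|J\|,\|W\|\le C,\qquad WJf=f.
\]
Put $z_j=Je_{\gamma_j}$. Define $T:X\to\C^K$ by $(Tz)_j=\widehat{Wz}(\gamma_j)$, and let $W_y\in X^*$ be the functional $z\mapsto Wz(y)$. With the Euclidean norm on $\C^K$, Lemma~\ref{l:paley} gives
\begin{equation}\label{eq:T}
|Tz|\le\sqrt e\,\Av_y|W_y(z)|,\qquad(Tz_j)_j=1\quad(1\le j\le K).
\end{equation}
In both cases we shall prove that $K\le Cq^2$. This is false for large $\nu$, since $K=(\nu+1)^3$ and $q\le C\nu$.

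\smallskip
\emph{The case of a lattice.} We use the factorization of Y.~Gordon and D.~R.~Lewis \cite{GL}, in the way it is applied to translation invariant spaces in \cite{KP,Pi}. The positive functional $g=\sqrt e\,\Av_y|W_y|$ has norm at most $C$, and $|Tz|\le g(|z|)$. By Kakutani's representation theorem, the completion of $X$ for the seminorm $g(|z|)$ is a space $L^1(\mu)$. The canonical map $A:X\to L^1(\mu)$ has norm at most $C$, and $T$ induces a contraction from $L^1(\mu)$ to $\C^K$. Hence $(Tz)_j=\int b_j\,Az\,d\mu$ with $\sum|b_j|^2\le1$ almost everywhere.

Let $f=\sum c_je_{\gamma_j}$ with $c_j=\pm1$. Applying Lemma~\ref{l:paley} under the integral sign, we get
\begin{multline*}
K=\int\sum_jb_j\,Az_j\,d\mu\le\int\Big(\sum_j|Az_j|^2\Big)^{1/2}d\mu\\
\le\sqrt e\,\Av_y\Big\|\sum_jc_je_{\gamma_j}(y)Az_j\Big\|_{L^1(\mu)}=\sqrt e\,\Av_y\|AJf(\cdot+y)\|_{L^1(\mu)}\le C\|f\|_\infty.
\end{multline*}
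By \eqref{eq:grid} and Khinchin's inequality, the average of $\|f\|_\infty$ over all choices of signs is at most $C\sqrt{qK}$. Thus $K\le Cq$.

\smallskip
\emph{The case of $H^\infty$.} Here we use the change of density by an outer function due to B.~S.~Mityagin and A.~Pe\l czy\'nski, see \cite{Pe}. We first arrange that $W$ is weak$^*$ continuous. Write $H^\infty=Y^*$ with $Y=L^1/H^1_0$. The principle of local reflexivity (see \cite{DJT}), applied to the finite-dimensional spaces $W^*(\cP^*)\subset Y^{**}$ and $J\cP_0\subset Y^*$, gives an operator $V:W^*(\cP^*)\to Y$ of norm at most $2$ that preserves the pairing with $J\cP_0$. We replace $W$ by $(VW^*)^*$ and define $T$ and $W_y$ accordingly. The identity $WJf=f$ and \eqref{eq:T} remain valid.

Now $W_y(z)=\int zg_y\,dm$ with $\|g_y\|_1\le C$, where $m$ is the normalized length on the unit circle. Let $w=1+\sqrt e\,\Av_y|g_y|$ and $p=q/(q-1)$. Then $\int w\,dm\le C$ and
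\[
|Tz|\le\int|z|w\,dm\le C\|z\|_{L^p(w)},\qquad z\in H^\infty.
\]
Let $O$ be the outer function with $|O|=w^{1/p}$. By Beurling's theorem, the closure of $H^\infty$ in $L^p(w)$ is $O^{-1}H^p$. Let $\mathcal R$ be the Riesz projection. The map $h\mapsto O^{-1}\mathcal R(Oh)$ projects $L^p(w)$ onto this closure, and its norm is at most $Cq$ by the theorem of M.~Riesz. So $T$ extends to $L^p(w)$ with norm at most $Cq$. By duality there are functions $b_j$ such that
\[
(Tz)_j=\int zb_jw\,dm,\qquad\Big\|\sum_ja_jb_j\Big\|_{L^q(w)}\le Cq\Big(\sum_j|a_j|^2\Big)^{1/2}.
\]

By $\|J\|\le C$ and \eqref{eq:grid}, for almost every $\zeta$ on the circle the inequality
\[
\Big|\sum_jc_jz_j(\zeta)\Big|\le C\Big(\Av_y\Big|\sum_jc_je_{\gamma_j}(y)\Big|^q\Big)^{1/q}
\]
holds for a countable dense set of $(c_j)\in\C^K$, and hence for all $(c_j)$. We take $c_j=b_j(\zeta)$, integrate against $w\,dm$ and use H\"older's inequality:
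\[
K=\int\sum_jz_jb_jw\,dm\le C\Big(\Av_y\Big\|\sum_je_{\gamma_j}(y)b_j\Big\|_{L^q(w)}^q\Big)^{1/q}\le Cq\sqrt K.
\]
Thus $K\le Cq^2$. This completes the proof of Theorem~\ref{th:iso}.

\section{Concluding remarks and open problems}

Theorem~\ref{th:main} holds in every dimension, while Theorem~\ref{th:iso} says nothing about the half-plane. Its proof needs many frequencies of the same length, and for $n=1$ there are only two. By analogy with \cite{L}, one expects $h_v^\infty(\R^2_+)\sim l^\infty$ for some non-doubling weights. We have not determined this class of weights.

For $n\ge2$ and non-doubling $v$, the space $h_v^\infty$ belongs to neither of the two isomorphism classes found by Lusky in the disk. We do not know how many classes occur, or whether the class depends on $n$. It is also natural to ask whether Theorem~\ref{th:iso} holds for radial weights in the unit ball of $\R^d$, $d\ge3$.

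The rapid decay of $\phi$ was used to show that the approximation order $m(\phi)$ is an integer or infinite. This is what allows us to choose $\mu$ strictly between $\beta(v)$ and $m(\phi)$ and to settle the endpoint. For scaling functions with only polynomial decay, such as fractional splines, our argument does not give the criterion.

\end{document}
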